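\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Majority dynamics on finite trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Benjamini, Zakharov, and Zhukovskii that majority dynamics on a perfect cubic tree of diameter $D$, started from uniformly random opinions, needs between $c_-D$ and $c_+D$ steps to stabilise with high probability, where $c_->1/4$ and $c_+<1/3$. We also shorten the proof of their formula for the worst-case stabilisation time of a finite tree.
\end{abstract}

\section{Introduction}

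In majority dynamics, the vertices of a graph repeatedly and simultaneously copy the opinion that prevails around them. Let $G$ be a finite graph in which all degrees are odd, so that ties cannot occur. A vector of {\it initial opinions} $\xi_0\in\{-1,1\}^{V(G)}$ evolves according to the rule
$$
\xi_{t+1}(v)=\mathrm{sign}\sum_{u\in N_G(v)}\xi_t(u).
$$

By a theorem of Goles and Olivos~\cite{GO}, the {\it stabilisation time}
$$
\tau(G;\xi_0)=\min\{t\geq 0:\ \xi_{t+2}=\xi_t\}
$$
is finite, and Poljak and Turz\'ik~\cite{PT} bounded it by a linear function of the number of edges. For infinite graphs, see~\cite{BCOTT,TT}, and for infinite regular trees in particular, see~\cite{KM}. The survey~\cite{MT} covers many related models.

Benjamini, Zakharov, and Zhukovskii~\cite{BZZ} obtained two main results on finite trees. The first one determines $\tau(T):=\max_{\xi_0}\tau(T;\xi_0)$. Write the degree of a vertex $v$ as $2d(v)+1$, and let $\ell(v)$ be the number of leaves adjacent to $v$.

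\begin{theorem}[\cite{BZZ}]
\label{th:1}
Let $T$ be a tree on at least $5$ vertices, all of odd degree. Let $\mathcal{Q}$ consist of all paths $Q=v_0\ldots v_n$, $n\geq 0$, such that $\ell(v_n)\leq d(v_n)$ and $\ell(v_i)<d(v_i)$ for $i<n$. Put $t(Q)=n+2$ if $v_n$ is adjacent to a leaf, and $t(Q)=n+1$ otherwise. Then $\tau(T)=\max_{Q\in\mathcal{Q}}t(Q)$.
\end{theorem}

The second result, whose proof occupies most of~\cite{BZZ}, concerns the average case. A rooted tree is a {\it perfect binary tree} if its leaves are equidistant from the root and all its other vertices, the root included, have degree $3$.

\begin{theorem}[\cite{BZZ}]
\label{th:2}
There are constants $c_->1/4$ and $c_+<1/3$ with the following property. If $T$ is the perfect binary tree of diameter $D$ and $\xi_0\in\{-1,1\}^{V(T)}$ is uniformly random, then whp\footnote{With high probability, that is, with probability $1-o(1)$ as $D\to\infty$.}
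$$
c_-D<\tau(T;\xi_0)<c_+D.
$$
\end{theorem}

The aim of this paper is a simple proof of Theorem~\ref{th:2}; we obtain it with $c_-=0.2505$ and $c_+=0.33$. Its first step also leads quickly to Theorem~\ref{th:1}. The proofs use no external results, and all the arithmetic can be done by hand.

\paragraph{Proof strategy.}
We keep the framework of~\cite{BZZ}. A late change of opinion is the end of a {\it wave}, a path whose vertices switch one after another. A perfect binary tree of height $h=D/2$ has roughly $2^{h+m}$ paths with $2m$ edges. So we have to show, in effect, that the probability of a wave decays at a rate strictly between $1/32$ and $1/16$ per two edges.

The main simplification is in the upper bound. In~\cite{BZZ}, the neighbourhood of the path is cut into independent blocks and the process is followed forwards in time. This takes three notions of stability, eleven claims, and a long case analysis. We use independent blocks too, but go {\it backwards} in time. Call a vertex {\it volatile} if its subtree is able to make it switch to $1$ against the opinion of its parent. If there are no volatile vertices nearby, the opinions seen just ahead of the wave must have been in place ever since time $0$ (Claim~\ref{cl:backward}). This one observation is used twice: it shows that a vertex is volatile with probability at most $1/24$, and it bounds the probability of a wave by a power of a $2\times2$ matrix.

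For the lower bound, we follow~\cite{BZZ} in sending a wave up and then down a subtree, along a path whose outside neighbours are frozen, and in exploiting that different paths nearly exclude each other. In place of their weak and strong stability, we use an explicit certificate of being frozen: a path between two leaves on which every second vertex has opinion $1$ at time $1$. Its probability obeys an exact recursion. Frozen paths, found by a branching argument after a short time, were used by Howard~\cite{Howard} for the continuous-time dynamics on the infinite cubic tree; see also~\cite{DS}.

\medskip

Waves are introduced in Section~\ref{sc:pre}. Sections~\ref{sc:3} and~\ref{sc:4} contain the proofs of Theorems~\ref{th:1} and~\ref{th:2} and can be read independently. Section~\ref{sc:dis} comments on what remains open.

\section{Preliminaries}
\label{sc:pre}

In a rooted tree $T$, we write $T_v$ for the subtree formed by $v$ and its descendants. The {\it height} of $v$ is the largest distance from $v$ to a vertex of $T_v$. We say that $v$ is {\it positive} at time $t$ if $\xi_t(v)=1$, and {\it negative} otherwise. We abbreviate $\tau(T;\xi_0)$ to $\tau$. Once the equality $\xi_{t+2}=\xi_t$ holds, it holds forever, so $\tau>n$ if and only if $\xi_{n+2}\neq\xi_n$.

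A path $v_0\ldots v_n$ is a {\it positive wave} if
$$
\xi_i(v_i)=-1\quad\text{and}\quad\xi_{i+2}(v_i)=1\qquad\text{for all }0\leq i\leq n.
$$
{\it Negative waves} are defined by exchanging the signs. The next observation comes from~\cite{BZZ}.

\begin{claim}
\label{cl:wave}
Let $T$ be a tree with odd degrees. If $\tau>n\geq 0$, then $T$ contains a wave with $n$ edges.
\end{claim}

\begin{proof}
By symmetry, we may assume that some vertex $v_n$ is negative at time $n$ and positive at time $n+2$. Suppose that $v_i$ has been found and $i\geq1$. A majority of its neighbours are negative at time $i-1$, and a majority are positive at time $i+1$. Take $v_{i-1}$ in both majorities. The vertices $v_{i-1}$ and $v_{i+1}$ disagree at time $i+1$, so the resulting walk never backtracks. As $T$ is a tree, it is a path.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}
\label{sc:3}

\subsection{Upper bound}

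Since a single leaf belongs to $\mathcal{Q}$, the maximum is at least $1$, and we may assume that $\tau=n+1\geq2$. Take a wave $v_0\ldots v_n$, say a positive one. At time $i+1$, at most $d(v_i)$ neighbours of $v_i$ are negative. They include all leaves adjacent to $v_i$ and, if $i<n$, the vertex $v_{i+1}$. Hence $\ell(v_i)\leq d(v_i)$, and the inequality is strict when $i<n$ and $v_{i+1}$ is not a leaf. If $v_n$ is not a leaf, let $Q=v_0\ldots v_n$; otherwise let $Q=v_0\ldots v_{n-1}$. In both cases $Q\in\mathcal{Q}$ and $t(Q)\geq n+1=\tau$.

\subsection{Lower bound}

We use a variant of the construction from~\cite{BZZ}. Let $Q=v_0\ldots v_n\in\mathcal{Q}$. Every $v_i$ has at least $d(v_i)+1$ non-leaf neighbours other than its successor on $Q$. So we may mark $d(v_0)+1$ non-leaf neighbours of $v_0$, and $d(v_i)$ non-leaf neighbours of every other $v_i$, all of them outside $Q$. Give opinion $1$ to the components of $T-V(Q)$ that contain a marked vertex, and opinion $-1$ to all remaining vertices.

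Marked vertices have degree at least $3$, so the marked components stay positive forever. Therefore $v_0$ is positive from time $1$ on and, by induction on $i$, the vertex $v_i$ is positive from time $i+1$ on. On the other hand, for all $i\geq t$, the vertex $v_i$ and the unmarked components attached to it are negative at time $t$. This follows by induction on $t$: when $i\geq t\geq1$, only the $d(v_i)$ marked neighbours of $v_i$ are positive at time $t-1$. Thus $\xi_n(v_n)\neq\xi_{n+2}(v_n)$ and $\tau\geq n+1$. A leaf adjacent to $v_n$ makes the same switch one step later, and then $\tau\geq n+2$.\qed

\section{Perfect binary trees: proof of Theorem~\ref{th:2}}
\label{sc:4}

From now on, $T$ is the perfect binary tree of large height $h=D/2$, and probabilities refer to a uniformly random $\xi_0$. We will often use two immediate consequences of the update rule.
\begin{itemize}
\item[(F1)] A vertex of height $1$ has the same opinion at times $t$ and $t+2$, because its two leaves copy it.
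\item[(F2)] If $\xi_{t+1}(v)\neq\xi_t(u)$ for a neighbour $u$ of $v$, then $v$ has two other neighbours, and both of them have opinion $\xi_{t+1}(v)$ at time $t$.
\end{itemize}
Section~\ref{sc:pinned} describes the frozen vertices needed for the lower bound, which is proved in Section~\ref{sc:lower}, with one calculation deferred to Section~\ref{sc:calc}. The upper bound is proved in Section~\ref{sc:upper}.

\subsection{Pinned vertices}
\label{sc:pinned}

A non-root vertex $u$ of even height is {\it anchored} if, on some path descending from $u$ to a leaf, all vertices of even height (including the ends) are positive at time $1$. A non-root, non-leaf vertex $v$ is {\it pinned} if
\begin{itemize}
\item its height is odd and both its children are anchored, or
\item its height is even and each of its children is initially positive and has an anchored child.
\end{itemize}
Whether $v$ is pinned depends only on $\xi_0|_{T_v}$.

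\begin{claim}
\label{cl:pinned}
A pinned vertex of height $j$ is positive at every time $t\geq1$ such that $t+j$ is odd. If $j=1$, it is also positive at time $0$.
\end{claim}

\begin{proof}
The vertex lies on a path between two leaves on which all vertices of even height are positive at time $1$. Each vertex of this path has a majority of its neighbours on the path. So the vertices of odd height on it are positive at time $2$, those of even height at time $3$, and so on. The last assertion follows from (F1).
\end{proof}

\begin{claim}
\label{cl:calc}
A non-root, non-leaf vertex is pinned with probability at least $0.295$ if its height is odd, and at least $0.214$ if its height is even.
\end{claim}

What matters is that $0.295\cdot0.214>0.063>1/16$.

\subsection{Proof of the lower bound}
\label{sc:lower}

\begin{lemma}
\label{lm:lower}
Whp $\tau>0.2505D$.
\end{lemma}

\begin{proof}
Let $k$ be the largest even integer not exceeding $0.2506h$. Fix a vertex $r$ of height $k+3$. Let $r_1,r_2$ be its children, and let $x,y$ be the children of $r_1$. We define two events, determined by $\xi_0|_{T_r}$, that together force $\tau\geq2k-2$.

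\paragraph{Definition of the events.}
Let $\mathcal{F}_1$ be the event that $r$ and $y$ are initially positive, and $y$ and $r_2$ are pinned. Making $y$ initially positive cannot unpin it, so $\mathbb{P}(\mathcal{F}_1)\geq0.063/4$. On $\mathcal{F}_1$, the vertex $y$ is positive at all even times and $r_2$ at all odd times. By induction on time, $r$ is then positive at all even times and $r_1$ at all odd times.

Let $v_k=x$, and label its children $v_{k-1}$ and $v_{k+1}$. There are $4^{k-1}$ ways to extend these three vertices to a path $v_0\ldots v_{2k}$; both its ends have height $1$. For $0<i<2k$, let $u_i$ be the neighbour of $v_i$ outside the path. Then $u_k=r_1$, and the height of $u_i$ has the parity of $i$. Call the path {\it good} if
$$
\xi_0(v_0)=1,\qquad \xi_0(v_2)=\xi_0(v_4)=\ldots=\xi_0(v_{2k})=-1,\qquad u_i\text{ is pinned for all }i\neq k.
$$
Let $\mathcal{F}_2$ be the event that a good path exists. It depends only on $\xi_0|_{T_x}$, and so is independent of $\mathcal{F}_1$.

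Every good path satisfies
\begin{equation}
\label{eq:ahead}
\xi_t(v_i)=-1\quad\text{whenever }0\leq t<i\text{ and }t\equiv i\pmod 2.
\end{equation}
Indeed, this holds for $t=0$ by definition and for $i=2k$ by (F1). In all other cases, $v_{i-1}$ and $v_{i+1}$ are negative at time $t-1$ by induction on $t$. If $\mathcal{F}_1$ holds as well, then every $u_i$ is positive at time $i-1$ (for $i\neq k$, by Claim~\ref{cl:pinned}), and induction on $i$ gives $\xi_i(v_i)=1$ for all $i<2k$. Thus $v_{2k-1}$ is negative at time $2k-3$ and positive at time $2k-1$, so $\tau\geq2k-2$.

\paragraph{The existence of a suitable $r$.}
By Claim~\ref{cl:calc}, a given path is good with probability at least
$$
2^{-k-1}\cdot0.295^k\cdot0.214^{k-2}\geq2^{-k-1}\cdot0.063^k.
$$
At most $8$ paths can be good simultaneously. Indeed, by~\eqref{eq:ahead} with $t=i-2$ and Claim~\ref{cl:pinned}, no vertex $v_i$ with $i\geq3$ on a good path is pinned. So each of $v_{k-2},\ldots,v_3$ and $v_{k+2},\ldots,v_{2k}$ is the only unpinned child of its parent, and only $v_2,v_1,v_0$ remain to be chosen. Hence
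$$
\mathbb{P}(\mathcal{F}_2)\geq\tfrac18\cdot4^{k-1}\cdot2^{-k-1}\cdot0.063^k=\Omega(2^k\cdot0.063^k).
$$
There are $3\cdot2^{h-k-4}$ choices of $r$, and their subtrees are disjoint. So the probability that $\mathcal{F}_1\cap\mathcal{F}_2$ fails for all of them is $\exp(-\Omega(2^h\cdot0.063^k))$. This is $o(1)$, since $\log_2(1/0.063)<3.99$ and $3.99\cdot0.2506<1$. Therefore, whp $\tau\geq2k-2>0.2505D$.
\end{proof}

\subsection{Proof of the upper bound}
\label{sc:upper}

\begin{lemma}
\label{lm:upper}
Whp $\tau<0.33D$.
\end{lemma}

By (F1), a wave with at least one edge contains no vertex of height $1$, and therefore no leaf. So let us fix a path $P$ whose vertices all have height at least $2$.

Throughout Section~\ref{sc:upper}, {\it the path $P$ plays the role of the root}. That is, the parent of a vertex $z\notin P$ is its neighbour in the direction of $P$, its other neighbours are its children, and $T_z$ is defined accordingly. Heights keep their original meaning. Vertices outside $P$ of height at most $2$ keep their original children. Consequently, if one child of a vertex outside $P$ has height at most $1$, then so does the other.

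\subsubsection{Auxiliary claims}

Let $z\notin P$ have parent $p$. We call $z$
\begin{itemize}
\item {\it firm}, if $z$ is positive at time $0$ and its children are positive at time $1$;
\item {\it volatile}, if there are an even $t\geq0$ and an initial vector $\tilde\xi_0$, equal to $\xi_0$ on $T_z$, such that
$$
\tilde\xi_t(z)=\tilde\xi_{t+1}(p)=-1\quad\text{and}\quad\tilde\xi_{t+2}(z)=1.
$$
\end{itemize}
Both properties depend only on $\xi_0|_{T_z}$. A vertex of height at least $2$ has four grandchildren, so it is firm with probability $\frac12\cdot(\frac34)^2=\frac9{32}$. Leaves are never volatile and, by (F1), neither are vertices of height $1$. For a non-leaf $u\notin P$, consider the events
\begin{align*}
\mathcal{A}(u)&=\{\text{both children of $u$ are initially positive}\},\\
\mathcal{B}(u)&=\{\text{one child of $u$ is firm and the other is volatile}\},\\
\mathcal{C}(u)&=\{\text{both children of $u$ are volatile}\}.
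\end{align*}
The following deterministic claim turns information about an arbitrarily late time into information about time $0$.

\begin{claim}
\label{cl:backward}
Let $zpxu$ be a path such that $z,u\notin P$, the parent of $z$ is $p$, the parent of $u$ is $x$, and $u$ is not a leaf. Suppose that, at some even time $t\geq2$, the vertex $x$ is negative, while $z$ and both children of $u$ are positive. If $z$ is not volatile and $\mathcal{C}(u)$ fails, then $\xi_0(x)=-1$, $\xi_0(z)=1$, and
$$
\text{either $\mathcal{A}(u)$ holds and $z$ is firm,}\qquad\text{or $\mathcal{B}(u)$ holds.}
$$
\end{claim}

\begin{proof}
Let $w$ be any non-volatile child of $u$. We show by downward induction that
\begin{equation}
\label{eq:backward}
\xi_s(x)=-1\quad\text{and}\quad\xi_s(z)=\xi_s(w)=1\qquad\text{for all even }s\in[0,t].
\end{equation}
This is given for $s=t$. Assume it for $s+2$. As $z$ is not volatile,
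\begin{equation}
\label{eq:or}
\xi_s(z)=1\quad\text{or}\quad\xi_{s+1}(p)=1.
\end{equation}
Suppose that $\xi_s(x)=1$. Since $x$ and $z$ are two of the three neighbours of $p$, both alternatives in~\eqref{eq:or} give $\xi_{s+1}(p)=1$. In the same way, using $w$, we get $\xi_{s+1}(u)=1$. But then $\xi_{s+2}(x)=1$, a contradiction. So $\xi_s(x)=-1$, and now both alternatives in~\eqref{eq:or} give $\xi_s(z)=1$, by (F2). Likewise $\xi_s(w)=1$. This proves~\eqref{eq:backward}.

We now use~\eqref{eq:backward} for $s=0$ and $s=2$. If $\mathcal{A}(u)$ holds, then $\xi_1(u)=1$, so $\xi_2(x)=-1$ forces $\xi_1(p)=-1$. As $\xi_2(z)=1$, the vertex $z$ is firm by (F2). If $\mathcal{A}(u)$ fails, then the sibling of $w$ is initially negative. This sibling is volatile, because~\eqref{eq:backward} applies to every non-volatile child of $u$. Moreover, $\xi_1(u)=-1$ and $\xi_2(w)=1$, so $w$ is firm by (F2). Thus $\mathcal{B}(u)$ holds.
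\end{proof}

\begin{claim}
\label{cl:volatile}
Every $x\notin P$ is volatile with probability at most $1/24$. For every non-leaf $u\notin P$,
\begin{equation}
\label{eq:ABC}
\mathbb{P}(\mathcal{A}(u))=\frac14,\qquad
\mathbb{P}(\mathcal{B}(u))\leq2\cdot\frac9{32}\cdot\frac1{24}=\frac3{128},\qquad
\mathbb{P}(\mathcal{C}(u))\leq\frac1{576}.
\end{equation}
\end{claim}

\begin{proof}
The event $\mathcal{B}(u)$ is impossible unless both children of $u$ have height at least $2$. So, by independence, \eqref{eq:ABC} follows from the first assertion for the children of $u$. We prove the first assertion by induction on the size of $T_x$. We may assume that $x$ has height at least $2$ and that~\eqref{eq:ABC} holds for its children $u$ and $p$.

Suppose that $x$ is volatile and that both $\mathcal{C}(u)$ and $\mathcal{C}(p)$ fail. We claim that $\xi_0(x)=-1$ and that both $\mathcal{A}(u)\cup\mathcal{B}(u)$ and $\mathcal{A}(p)\cup\mathcal{B}(p)$ hold. All these events depend only on $\xi_0|_{T_x}$, so we may assume that $\xi_0$ itself witnesses the volatility of $x$, with some even $t$. By (F2), applied twice, all four grandchildren of $x$ are positive at time $t$, when $x$ is negative. If $t=0$, we are done. If $t\geq2$, apply Claim~\ref{cl:backward} with a non-volatile child $z$ of $p$, and then once more with $u$ and $p$ exchanged. Consequently,
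$$
\mathbb{P}(x\text{ is volatile})\leq\frac2{576}+\frac12\left(\frac14+\frac3{128}\right)^2<0.041<\frac1{24},
$$
which completes the induction.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lm:upper}}

Let $m=\lfloor0.329h\rfloor$ and $P=v_0\ldots v_{2m+2}$. For $1\leq i\leq2m+1$, let $u_i$ be the neighbour of $v_i$ outside $P$. Such a $v_i$ has a neighbour of smaller height on $P$, so it has height at least $3$, and $u_i$ has height at least $2$.

Suppose that $P$ is a positive wave. Then $\xi_{i+2}(v_i)=1$ and $\xi_{i+1}(v_{i+1})=\xi_i(v_i)=-1$. By (F2), applied twice, $u_i$ is positive at time $i+1$ and both its children are positive at time $i$.

Now let $i\in\{2,4,\ldots,2m\}$. At time $i$, the vertex $v_i$ is negative, while $u_{i-1}$ and the children of $u_i$ are positive. Unless it is volatile, $u_{i+1}$ is positive at time $i$ too, because $\xi_{i+1}(v_{i+1})=-1$ and $\xi_{i+2}(u_{i+1})=1$. So, if $\mathcal{C}(u_i)$ fails, then Claim~\ref{cl:backward} applies with $x=v_i$, $u=u_i$, $t=i$, and any non-volatile $z\in\{u_{i-1},u_{i+1}\}$.

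Fix $\varepsilon=(\varepsilon_1,\varepsilon_3,\ldots,\varepsilon_{2m+1})\in\{0,1\}^{m+1}$. Let $\mathcal{E}(\varepsilon)$ be the event that $P$ is a positive wave and that, for each odd $j$, the vertex $u_j$ is volatile exactly when $\varepsilon_j=1$. For every $i\in\{2,4,\ldots,2m\}$, this event implies a condition on the initial opinions in the block $\{v_i\}\cup T_{u_i}\cup T_{u_{i+1}}$, whose probability we bound by Claim~\ref{cl:volatile}.
\begin{itemize}
\item If $\varepsilon_{i+1}=0$, then either $\mathcal{C}(u_i)$ or the conclusion of Claim~\ref{cl:backward} for $z=u_{i+1}$ holds. This has probability at most
$$
\frac1{576}+\frac12\left(\frac14\cdot\frac9{32}+\frac3{128}\cdot\frac12\right)<0.043.
$$
\item If $\varepsilon_{i-1}=0$ and $\varepsilon_{i+1}=1$, then $u_{i+1}$ is volatile. In addition, taking $z=u_{i-1}$, we see that either $\mathcal{C}(u_i)$ holds, or $\xi_0(v_i)=-1$ and $\mathcal{A}(u_i)\cup\mathcal{B}(u_i)$ holds. This has probability at most
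$$
\frac1{24}\left(\frac1{576}+\frac12\left(\frac14+\frac3{128}\right)\right)<0.006.
$$
\item If $\varepsilon_{i-1}=\varepsilon_{i+1}=1$, then $u_{i+1}$ is volatile. This has probability at most $1/24<0.042$.
\end{itemize}
The blocks are disjoint, so these conditions are independent. Therefore
$$
\mathbb{P}(\mathcal{E}(\varepsilon))\leq\prod_{i=2,4,\ldots,2m}M_{\varepsilon_{i-1},\varepsilon_{i+1}},
\qquad\text{where}\quad
M=\begin{pmatrix}M_{0,0}&M_{0,1}\\M_{1,0}&M_{1,1}\end{pmatrix}
=\begin{pmatrix}0.043&0.006\\0.043&0.042\end{pmatrix}.
$$
Observe that $M\binom25=\binom{0.116}{0.296}\leq0.06\binom25$ coordinatewise. Summing over $\varepsilon$, we get
$$
\mathbb{P}(P\text{ is a positive wave})\leq(1,1)\,M^m\binom11\leq(1,1)\,M^m\binom25\leq7\cdot0.06^m.
$$
By symmetry, the same bound holds for negative waves.

It remains to count the paths with $2m+2$ edges. The highest vertex of such a path has height greater than $m$, so it can be chosen in $O(2^{h-m})$ ways. There are $O(m)$ choices for its position on the path, and then $O(4^m)$ choices for the other vertices. By Claim~\ref{cl:wave} and the union bound,
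$$
\mathbb{P}(\tau>2m+2)=O\left(m\cdot2^h\cdot0.12^m\right)=o(1),
$$
since $\log_2(1/0.12)>3.05$ and $3.05\cdot0.329>1$. Hence, whp $\tau\leq2m+2<0.33D$.\qed

\subsection{Proof of Claim~\ref{cl:calc}}
\label{sc:calc}

We return to the original root. For even $j$, let $f_j$ and $g_j$ be the probabilities that a non-root vertex of height $j$ is {\it not} anchored, given that its parent is initially positive and negative, respectively. Thus $f_0=0$ and $g_0=1$.

A vertex of height $j+2$ is anchored if and only if it is positive at time $1$ and has an anchored grandchild. Given the initial opinions of its parent and its two children, the four grandchildren are anchored independently. Averaging over the opinions of the two children, we get
$$
f_{j+2}=\frac{1+2f_j^2g_j^2+f_j^4}{4},\qquad g_{j+2}=\frac{3+f_j^4}{4}.
$$
In particular, $f_2=1/4$ and $g_2=3/4$. By induction, $f_j\leq0.273$ and $g_j\leq0.752$ for all even $j\geq2$. Indeed, these bounds give $2f_j^2g_j^2<0.085$ and $f_j^4<0.006$, whence $f_{j+2}<1.091/4<0.273$ and $g_{j+2}<3.006/4<0.752$.

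A vertex of odd height $j+1$ is pinned with probability $\frac12(1-f_j)^2+\frac12(1-g_j)^2$. This equals $1/2$ if $j=0$, and otherwise is at least $\frac12(0.727^2+0.248^2)>0.295$. A vertex of even height $j+2$ is pinned with probability $\frac14(1-f_j^2)^2\geq\frac14(1-0.273^2)^2>0.214$. This proves the claim, and Theorem~\ref{th:2} follows from Lemmas~\ref{lm:lower} and~\ref{lm:upper}.\qed

\section{Discussions}
\label{sc:dis}

It is conjectured in~\cite{BZZ} that the ratio $\tau/D$ in Theorem~\ref{th:2} converges in probability to a constant. Our estimates do not settle this: they correspond to the decay rates $0.0315$ and $0.06$ per two edges of a wave. We did not optimise the second rate. For instance, the entry $M_{1,1}$ ignores the subtree $T_{u_i}$ altogether.

For perfect trees of larger odd degree, a separate argument in~\cite{BZZ}, which we have not revisited, gives a lower bound of order $\sqrt D$. Our proof of Theorem~\ref{th:2} is specific to degree $3$, since both Claim~\ref{cl:pinned} and Claim~\ref{cl:backward} use that two neighbours make a majority. Is there an analogue of Claim~\ref{cl:backward} for larger degrees?

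\end{document}
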